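\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\tj}{\textsc{TJ-reconfiguration}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Oh}{\mathcal{O}}

\title{Kernels for Token Jumping in biclique-free and minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The Token Jumping problem asks whether an independent set of size $k$ can be turned into another one by exchanging one vertex at a time, all the intermediate sets being independent. For every fixed $\ell$, Bousquet, Mary and Parreau gave a kernel of size $\Oh(k^{\ell 3^\ell})$ for this problem on $K_{\ell,\ell}$-free graphs.

We give a kernel with $\Oh(\ell k^{\ell})$ vertices and $\Oh(\ell^2k^{2\ell-1})$ edges. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no kernel has $\Oh(k^{\ell-1/2})$ vertices, and both of our exponents are optimal for $K_{2,2}$-free graphs, for $K_{3,3}$-free graphs, and for $K_{\ell,t}$-free graphs with $t\geq\ell$ and $t>(\ell-1)!$. In contrast, we obtain a linear kernel on every class that excludes a minor or a topological minor. These results answer a question of Bousquet and Cranston.
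\end{abstract}

\section{Introduction}

In a reconfiguration problem, two solutions of the same instance are given, and the task is to decide whether a sequence of small modifications leads from the first to the second through solutions only. This paper is about the reconfiguration of independent sets, whose parameterized complexity is surveyed in~\cite{survey}.

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and use the same notation for sets. A graph is \emph{$K_{\ell,t}$-free} if it has no subgraph, induced or not, isomorphic to $K_{\ell,t}$. We always assume $2\leq \ell\leq t$.

Think of an independent set as a set of tokens. In the \emph{Token Jumping} model~\cite{KMM}, a move takes one token to any other vertex, provided that the tokens still form an independent set. Formally, $TJ_k(G)$ is the graph whose vertices are the independent sets of size $k$ of $G$, two of them being adjacent when they share exactly $k-1$ vertices. A walk in $TJ_k(G)$ is called a \emph{transformation}.
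\begin{quote}
 \tj{} \\
 \textbf{Input:} A graph $G$ and two independent sets $I$ and $J$ of size $k$. \\
 \textbf{Question:} Is there a transformation from $I$ to $J$?
\end{quote}
The answer is positive when $k\leq 1$, so we assume $k\geq 2$. The problem is PSPACE-complete on planar graphs~\cite{HD} and on graphs of bounded bandwidth~\cite{Wrochna}, and it is W[1]-hard with parameter $k$ on general graphs~\cite{IKOSUY}.

\paragraph{Kernels.}
A \emph{kernel} on a class of graphs is a polynomial-time algorithm that replaces an instance by an equivalent one, whose graph is still in the class and has size bounded by a function of $k$. A \emph{compression} is allowed to output an equivalent instance of any fixed language, and its size is measured in bits.

Ito, Kami\'nski and Ono~\cite{IKO} showed that \tj{} is FPT on $K_{3,t}$-free graphs. Bousquet, Mary and Parreau~\cite{BMP} extended this to $K_{\ell,\ell}$-free graphs, with a kernel of size $f(\ell)\cdot k^{\ell3^\ell}$. Lokshtanov et al.~\cite{LMPRS} treated degenerate and nowhere dense classes, and Siebertz~\cite{Siebertz} gave polynomial kernels on nowhere dense classes, with a degree that depends on the class. Smaller kernels are known in special cases. There are kernels with $\Oh(k^2)$ vertices for $\{C_3,C_4\}$-free graphs~\cite{BBDLM} and for graphs of bounded genus~\cite{CMP}, and Bousquet and Cranston~\cite{BC} recently found a linear kernel for $K_{3,r}$-minor-free graphs. For $K_{\ell,\ell}$-free graphs they record the bound of~\cite{BMP}, whose exponent is exponential in $\ell$. They ask whether there is a kernel of size $f(r)\cdot k^{\Oh(1)}$ on graphs of treewidth at most $r$, on $K_r$-minor-free graphs, and on $K_{r,r}$-free graphs.

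We show that the answer is yes in the first two cases and, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no in the third. Our first result (Section~\ref{sec:biclique}) lowers the exponent $\ell3^\ell$ to $\ell$.

\begin{theorem}\label{thm:upper}
On $K_{\ell,t}$-free graphs, \tj{} has a kernel with at most $(\ell+t)k^\ell+2k$ vertices and $\Oh(t^2k^{2\ell-1})$ edges. The kernel is an induced subgraph of $G$, and it is computed in time $n^{\Oh(1)}$. The hidden constants are absolute.
\end{theorem}

A search in the reconfiguration graph of this kernel solves the problem on $K_{\ell,\ell}$-free graphs in time $2^{\Oh(\ell k\log k)}+n^{\Oh(1)}$.

The algorithm of~\cite{BMP} repeatedly refines a partition of the vertices according to their neighborhoods in a growing set, and the number of classes increases at each round. We keep no partition. We use instead the common-neighborhood rule developed for \textsc{Dominating Set} by Philip, Raman and Sikdar~\cite{PRS} and by Telle and Villanger~\cite{TV}, which computes a domination core in the sense of~\cite{DK}. Tokens are then rerouted around each deleted vertex, as in~\cite{LMPRS,Siebertz}. The point is that a domination core preserves the transformations between \emph{independent} sets.

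On minor-closed classes, the exponent need not depend on the class (Section~\ref{sec:minor}).

\begin{theorem}\label{thm:linear}
For every $h\geq 3$ there is a constant $C$ such that, on graphs with no subdivision of $K_h$, \tj{} has a kernel with at most $Ck$ vertices. The kernel is an induced subgraph of $G$.
\end{theorem}

This covers bounded treewidth and every proper minor-closed class, and solves the problem there in time $2^{\Oh(k)}+n^{\Oh(1)}$. The overall strategy is that of~\cite{BC}: if a token can ever enter a certain region, then all the tokens can be moved to one large independent set. Their proof relies on a class of vertices being blocked by only two vertices of $I\cup J$. We replace this by an argument on the first token that enters a family of distant balls.

\paragraph{Lower bounds.}
Theorem~\ref{thm:upper} is optimal or close to optimal in all cases (Section~\ref{sec:lower}).

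\begin{theorem}\label{thm:lower}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Fix $2\leq\ell\leq t$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $t>(\ell-1)!$, then on $K_{\ell,t}$-free graphs \tj{} has no compression of size $\Oh(k^{2\ell-1-\varepsilon})$ and no kernel with $\Oh(k^{\ell-\varepsilon})$ vertices.
\item[(b)] On $K_{\ell,\ell}$-free graphs it has no compression of size $\Oh(k^{2\ell-2+1/\ell-\varepsilon})$ and no kernel with $\Oh(k^{\ell-1/2})$ vertices.
\item[(c)] On $(\ell+1)$-degenerate $K_{\ell,\ell}$-free graphs it has no compression of size $\Oh(k^{\ell-\varepsilon})$. Hence no kernel for $K_{\ell,\ell}$-free graphs that returns a subgraph of its input has $\Oh(k^{\ell-\varepsilon})$ vertices.
\end{enumerate}
\end{theorem}

Part (a) includes $K_{2,2}$ and $K_{3,3}$. For $K_{\ell,\ell}$ with $\ell\geq4$, the exponent $\ell$ is optimal among kernels that return a subgraph, but a gap remains for arbitrary kernels. We explain at the end of the paper how this gap is tied to the Zarankiewicz problem.

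Polynomial lower bounds on kernels go back to Dell and van Melkebeek~\cite{DvM}, and Cygan, Grandoni and Hermelin~\cite{CGH} proved such bounds for several problems on degenerate graphs. In reconfiguration, polynomial kernels have been ruled out for minimum separators~\cite{Gomes}, but we know of no earlier bound of the above kind for \tj{} on sparse graphs. Our reduction stores many instances of an NP-hard problem in the edges of dense $K_{\ell,t}$-free graphs, and lets a small number of tokens select one instance and check it.

\section{Density of sparse graphs}\label{sec:density}

This section collects the extremal results that we need. The first two concern $K_{\ell,t}$-free graphs.

\begin{theorem}[K\H{o}v\'ari, S\'os, Tur\'an~\cite{KST}]\label{thm:kst}
For fixed $\ell\leq t$, a $K_{\ell,t}$-free graph on $n$ vertices has $\Oh(n^{2-1/\ell})$ edges.
\end{theorem}

Let $q$ be a power of two, let $L=\F_{q^{\ell-1}}$, and let $\Nm(X)=X^{1+q+\dots+q^{\ell-2}}$ be the norm from $L$ to $\F_q$. The \emph{projective norm graph} $H$ has vertex set $L\times\F_q^*$, and $(X,x)$ is adjacent to $(Y,y)$ when $\Nm(X+Y)=xy$. It has no loops, because $X+X=0$.

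\begin{theorem}[Alon, R\'onyai, Szab\'o~\cite{ARS}]\label{thm:ars}
The graph $H$ is $K_{\ell,t}$-free for every $t>(\ell-1)!$.
\end{theorem}

For $\ell=2$ this can be checked directly. A common neighbor $(X,x)$ of distinct vertices $(Y,y)$ and $(Y',y')$ satisfies $Y-Y'=x(y-y')$, which determines $x$ and then $X$.

Now fix $h\geq3$. By a theorem of Mader~\cite{Mader}, there is an integer $\delta\geq h$ such that all graphs with no subdivision of $K_h$ are $\delta$-degenerate. Put $\mu=2^\delta+\delta+1$. Given $X\subseteq V$, the \emph{trace} of a vertex or a set $B$ outside $X$ is $N(B)\cap X$. The next lemma follows from a known counting argument, see for instance~\cite{Kim}.

\begin{lemma}\label{lem:traces}
Let $G$ have no subdivision of $K_h$, let $X\subseteq V$ be nonempty, and consider a family of pairwise disjoint connected subsets of $V\setminus X$. At most $\delta|X|$ of its members have a trace of size at least $h$, and its members have at most $\mu|X|$ distinct traces. In particular, the vertices of $V\setminus X$ have at most $\mu|X|$ distinct traces.
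\end{lemma}

\begin{proof}
Start with the edgeless graph $F$ on $X$ and examine the members in turn. If the trace of the current member contains two vertices that are not adjacent in $F$, join them and mark the member. Each edge of $F$ corresponds to a path of $G$ through its own marked member, so $G$ contains a subdivision of $F$. Hence $F$ has no subdivision of $K_h$ and is $\delta$-degenerate. It has at most $\delta|X|$ edges, which bounds the number of marked members. It has at most $2^\delta|X|+1$ cliques, counting the empty one, and all have size less than $h$. The trace of every unmarked member is one of these cliques. \qed
\end{proof}

Dvo\v{r}\'ak and Mnich proved the following for every class of bounded expansion. Classes that exclude a topological minor have bounded expansion~\cite{NO}.

\begin{theorem}[Dvo\v{r}\'ak, Mnich~{\cite[Section~4]{DM}}]\label{thm:scattered}
For all positive integers $h,\rho,M$ there is a constant $C_0$ such that every graph $G$ with no subdivision of $K_h$ has disjoint sets of vertices $S$ and $Z$ with $|Z|\geq n/C_0$ and $|S|\leq |Z|/M$, such that any two vertices of $Z$ are at distance more than $\rho$ in $G-S$.
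\end{theorem}

Their proof is constructive: it consists of $\rho$ oriented augmentations of $G$, a greedy coloring and a greedy selection. So $S$ and $Z$ can be found in polynomial time.

\section{Polynomial kernel on $K_{\ell,t}$-free graphs}\label{sec:biclique}

Here we prove Theorem~\ref{thm:upper}. We describe the algorithm, bound the size of its output, and then show that it preserves the answer.

\subsection{The algorithm}

Let $W=V\setminus(I\cup J)$. For $Y\subseteq V$, put $W_Y=\{w\in W: Y\subseteq N[w]\}$, so that $W_\varnothing=W$. These sets always refer to the current graph. Define
\[ g_0=\ell+t-1 \qquad\text{and}\qquad g_{i+1}=kg_i+1 . \]
A set $Y$ of at most $\ell$ vertices is \emph{heavy} if $|W_Y|>g_{\ell-|Y|}$.

\begin{lemma}\label{lem:heavy}
No set of size $\ell$ is heavy.
\end{lemma}

\begin{proof}
If $|Y|=\ell$, then every vertex of $W_Y\setminus Y$ is adjacent to all of $Y$. There are at most $t-1$ such vertices, so $|W_Y|\leq g_0$. \qed
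\end{proof}

\begin{algorithm}[ht]
\caption{Kernel for $K_{\ell,t}$-free graphs}\label{alg:biclique}
\begin{algorithmic}
\WHILE{there is a heavy set $Y$ with $|Y|\leq1$}
 \WHILE{there is a vertex $y\notin Y$ such that $Y\cup\{y\}$ is heavy}
  \STATE $Y:=Y\cup\{y\}$ \hfill {\scriptsize $|Y|<\ell$ by Lemma~\ref{lem:heavy}}
 \ENDWHILE
 \STATE Delete any vertex of $W_Y$ from $G$. \hfill {\scriptsize Safe by Lemma~\ref{lem:reroute}}
\ENDWHILE
\STATE Return $(G,I,J)$.
\end{algorithmic}
\end{algorithm}

\subsection{Size of the reduced graph}

Since $k\geq2$, we have $g_i=(\ell+t-1)k^i+\frac{k^i-1}{k-1}\leq(\ell+t)k^i$. When Algorithm~\ref{alg:biclique} stops, the empty set is not heavy, so $|W|\leq(\ell+t)k^\ell$. No singleton is heavy either, so every vertex has at most $(\ell+t)k^{\ell-1}$ neighbors in $W$. The number of edges is therefore at most
\[ \big((\ell+t)k^\ell+2k\big)(\ell+t)k^{\ell-1}+\binom{2k}{2}=\Oh(t^2k^{2\ell-1}). \]

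\paragraph{Running time.}
We may assume $t\leq n$, since $G$ is $K_{\min(\ell,n),\,n}$-free in any case. There are at most $n$ deletions, and each needs $\Oh(n^2)$ tests of heaviness. So the running time is bounded by a fixed polynomial in $n$.

\subsection{Equivalence of transformations}

Consider one iteration. Let $Y$ be the set obtained at the end of the inner loop, and let $v\in W_Y$ be the vertex about to be deleted.

\begin{lemma}\label{lem:core}
If $D\subseteq V$ satisfies $|D|\leq k$ and $v\notin N[D]$, then some vertex $v'\neq v$ satisfies $v'\notin N[D]$.
\end{lemma}

\begin{proof}
Put $i=\ell-|Y|\geq1$. Since $Y\subseteq N[v]$, the set $D$ is disjoint from $Y$. For $y\in D$, the set $Y\cup\{y\}$ is not heavy, so $W_Y\cap N[y]=W_{Y\cup\{y\}}$ has at most $g_{i-1}$ vertices. Hence $|W_Y\setminus N[D]|\geq g_i+1-kg_{i-1}=2$. \qed
\end{proof}

\begin{lemma}\label{lem:reroute}
There is a transformation from $I$ to $J$ in $G$ if and only if there is one in $G-v$.
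\end{lemma}

\begin{proof}
A transformation in $G-v$ is also one in $G$. For the converse, we define the \emph{substitutes} of an independent set $K$ of size $k$. If $v\notin K$, the only substitute is $K$. If $v\in K$, the substitutes are the sets $(K\setminus\{v\})\cup\{v'\}$ with $v'\neq v$ and $v'\notin N[K\setminus\{v\}]$. Substitutes are vertices of $TJ_k(G-v)$, and two substitutes of the same set are equal or adjacent. Since $v\notin I\cup J$, it is enough to show that any two adjacent sets $K,K'$ of $TJ_k(G)$ have substitutes that are equal or adjacent.

This is clear if $v\notin K\cup K'$. If $v$ lies in exactly one of the two sets, then the other set is a substitute of both. If $v$ lies in both, then $D=(K\cup K')\setminus\{v\}$ has $k$ vertices and $v\notin N[D]$. Take $v'$ as in Lemma~\ref{lem:core}. Replacing $v$ by $v'$ in $K$ and in $K'$ gives adjacent substitutes. \qed
\end{proof}

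This completes the proof of Theorem~\ref{thm:upper}.

\section{Linear kernel on graphs excluding a topological minor}\label{sec:minor}

We now prove Theorem~\ref{thm:linear}. Let $G$ have no subdivision of $K_h$, and let $\delta$ and $\mu$ be as in Section~\ref{sec:density}. Put $R=2^{h-1}$ and $M=12h\mu$. Let $C_0$ be given by Theorem~\ref{thm:scattered} for $\rho=2R$ and this $M$, and put $C=2MC_0$.

\subsection{The algorithm}

As long as $n>Ck$, the algorithm deletes one vertex by the following steps.
\begin{enumerate}
\item Compute $S$ and $Z$ as in Theorem~\ref{thm:scattered}, and put $X=S\cup I\cup J$. All traces are taken on $X$. The vertices of $Z\setminus X$ are called \emph{centers}. For a center $z$, let $B_j(z)$ be the ball of radius $j$ around $z$ in $G-X$. The balls $B_R(z)$ are connected and pairwise disjoint.
\item Discard every center $z$ such that the trace of $B_R(z)$ has size at least $h$.
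\item For a remaining center $z$, let $\mathcal T_j(z)$ be the set of traces of the vertices of $B_j(z)$. We have $\mathcal T_0(z)\subseteq\dots\subseteq\mathcal T_R(z)$, and these $R+1$ sets have sizes between $1$ and $2^{h-1}=R$. Choose $j<R$ with $\mathcal T_j(z)=\mathcal T_{j+1}(z)$, and put
\[ Q(z)=B_j(z),\qquad Q^+(z)=B_{j+1}(z),\qquad \mathcal T(z)=\mathcal T_j(z). \]
\item While some set $T$ belongs to $\mathcal T(z)$ for at least one and at most $h$ remaining centers $z$, discard these centers.
\item Let $Z_1$ be the set of remaining centers. Delete any vertex $z^*\in Z_1$ from $G$.
\end{enumerate}
Discarded centers stay in the graph. Put $U=\bigcup_{z\in Z_1}Q^+(z)$. The construction gives three properties.
\begin{enumerate}
\item[(P1)] The sets $Q^+(z)$, for $z\in Z_1$, are pairwise disjoint and avoid $X$. Every $v\in Q(z)$ satisfies $N[v]\subseteq Q^+(z)\cup X$. In particular, $Z_1$ is independent.
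\item[(P2)] Every vertex of $Z_1$ has fewer than $h$ neighbors in $X$.
\item[(P3)] For every $v\in U$, there are at least $h+1$ centers $z\in Z_1$ such that $Q(z)$ contains a vertex with the same trace as $v$.
\end{enumerate}

\subsection{Size of the reduced graph}

The algorithm takes polynomial time and stops with at most $Ck$ vertices, provided that Step~5 always finds a vertex. We need a stronger statement.

\begin{lemma}\label{lem:many}
We have $|Z_1|\geq h\mu|X|$.
\end{lemma}

\begin{proof}
Since $n>Ck$, we have $|Z|\geq2Mk$. So $|X|\leq|Z|/M+2k\leq2|Z|/M$, and the initial number of centers is at least $|Z|-2k\geq|Z|/2\geq3h\mu|X|$. By Lemma~\ref{lem:traces}, Step~2 discards at most $\delta|X|\leq h\mu|X|$ centers. Step~4 uses each trace $T$ at most once, and there are at most $\mu|X|$ traces of vertices. So it also discards at most $h\mu|X|$ centers. \qed
\end{proof}

\subsection{Equivalence of transformations}

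Put $G'=G-z^*$ and $Z^*=Z_1\setminus\{z^*\}$. Let $L$ be an independent set of $G'$ with at least $k$ vertices. All its subsets of size $k$ lie in one component of $TJ_k(G')$. We call $L$ \emph{reachable} if this component contains $I$. If $L$ is reachable, then so is every independent set of $G'$ with at least $k$ vertices that shares at least $k-1$ vertices with $L$.

The first lemma says that a transformation cannot use $z^*$ without first making room for extra tokens.

\begin{lemma}\label{lem:room}
If some transformation in $G$ starts at $I$ and puts a token on $z^*$, then some independent set of $G'$ of size $k-1+h$ is reachable.
\end{lemma}

\begin{proof}
We have $z^*\in U$ and $I\cap U=\varnothing$. Let $K$ be the first set of the transformation that meets $U$, and let $K^-$ be the previous set. Then $K^-$ is reachable, $K\cap U$ is a single vertex $v$, and $K\setminus\{v\}\subseteq K^-$. Let $T$ be the trace of $v$. It is disjoint from $K$, since $K$ is independent.

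By (P3), there are distinct centers $z_1,\dots,z_h\in Z^*$ and vertices $v_i\in Q(z_i)$ of trace $T$. By (P1), $N[v_i]\subseteq Q^+(z_i)\cup T$. This set contains no other $v_j$ and no vertex of $K\setminus\{v\}$. Hence $(K\setminus\{v\})\cup\{v_1,\dots,v_h\}$ is an independent set of size $k-1+h$. It avoids $z^*$ and shares $k-1$ vertices with $K^-$. \qed
\end{proof}

\begin{lemma}\label{lem:gather}
If an independent set of $G'$ of size $k-1+h$ is reachable, then $Z^*$ is reachable.
\end{lemma}

\begin{proof}
Among the reachable sets of size $k-1+h$, choose $L$ with $|L\cap Z^*|$ maximum. If $|L\cap Z^*|\geq k$ we are done, so suppose that $|L\setminus Z^*|\geq h$.

Call $z\in Z^*$ \emph{available} if $N[z]\cap L\subseteq X$. The sets $N[z]\setminus X$ are pairwise disjoint by (P1), so at most $|L|$ vertices of $Z^*$ are not available. We have $k+h\leq(h+1)|X|<\mu|X|$. By Lemma~\ref{lem:many}, the number of available vertices is therefore at least
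\[ h\mu|X|-1-(k-1+h)>(h-1)\mu|X| . \]
By Lemma~\ref{lem:traces}, some $h$ of them have the same trace $T$, and $|T|<h$ by (P2). Remove from $L$ a set of $h$ vertices of $L\setminus Z^*$ that includes $L\cap T$, and add these $h$ available vertices. The resulting set is independent, has size $k-1+h$ and shares $k-1$ vertices with $L$. It is thus reachable and has more vertices in $Z^*$, a contradiction. \qed
\end{proof}

Now take a transformation from $I$ to $J$ in $G$. If it avoids $z^*$, it is a transformation in $G'$. Otherwise, Lemmas~\ref{lem:room} and~\ref{lem:gather} show that in $G'$ the set $I$ can be transformed into any $k$ vertices of $Z^*$. The construction is symmetric in $I$ and $J$, so the reversed transformation gives the same conclusion for $J$. Hence $I$ can be transformed into $J$ in $G'$. Conversely, a transformation in $G'$ is one in $G$. This proves Theorem~\ref{thm:linear}.

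\section{Lower bounds}\label{sec:lower}

We use the following tool. An equivalence relation on instances is \emph{polynomial} if it can be tested in polynomial time and splits the instances of size at most $\nu$ into $\nu^{\Oh(1)}$ classes.

\begin{theorem}[Bodlaender, Jansen, Kratsch~{\cite[Theorem~6]{BJK}}]\label{thm:bjk}
Let $\gamma$ and $\varepsilon$ be positive reals, and consider an NP-hard problem with a polynomial equivalence relation. Suppose that a polynomial-time algorithm maps any $\tau$ equivalent instances of size at most $\nu$ to one instance of a parameterized problem $\Pi$, which has parameter $\Oh(\tau^{1/\gamma+o(1)}\nu^{\Oh(1)})$ and is positive if and only if at least one input is positive. If $\Pi$ has a compression of size $\Oh(k^{\gamma-\varepsilon})$, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

Section~\ref{sec:tables} shows how few tokens can read large tables. Section~\ref{sec:composition} uses this to combine instances, and Section~\ref{sec:memories} builds the tables.

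\subsection{Reading tables with tokens}\label{sec:tables}

Let $d\geq2$ be a constant and let $q\geq4$ be a power of two. We write elements of $\F_q$ with $\log q$ bits. An \emph{address} is a word $\alpha=(\alpha_0,\dots,\alpha_d)\in\F_q^{d+1}$.

A \emph{table} is a graph with two types of vertices. There is a \emph{port} $a^\sigma_{i,c}$ for all $\sigma\in\{1,2\}$, $0\leq i\leq d$ and $c\in\F_q$. The other vertices are \emph{data vertices} and form two disjoint sets $Z^1$ and $Z^2$. We require the following.
\begin{enumerate}
\item[(T1)] Each $z\in Z^\sigma$ has an address $(z_0,\dots,z_d)$ and is adjacent to the ports $a^\sigma_{0,z_0},\dots,a^\sigma_{d,z_d}$. All other edges join $Z^1$ to $Z^2$.
\item[(T2)] The addresses of two distinct vertices of the same set $Z^\sigma$ differ in at least two coordinates.
\end{enumerate}
A pair of addresses $(\alpha^1,\alpha^2)$ is \emph{clear} in a table if there are nonadjacent vertices $z^1\in Z^1$ and $z^2\in Z^2$ with these addresses.

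Let $B_1,\dots,B_m$ be tables. Let $D$ be a Boolean circuit of size $|D|$ whose inputs are two addresses $\alpha^1,\alpha^2$, bits $b_1,\dots,b_m$ and some auxiliary bits. An input of $D$ is \emph{consistent} if $(\alpha^1,\alpha^2)$ is clear in $B_j$ for every $j$ with $b_j=1$.

\begin{lemma}\label{lem:read}
One can build in polynomial time an instance $(G,I,J)$ of \tj{} with $k=\Oh(|D|+mq\log q)$ such that:
\begin{enumerate}
\item[(i)] the instance is positive if and only if $D$ accepts a consistent input;
\item[(ii)] if all the tables are $K_{\ell,t}$-free, then so is $G$;
\item[(iii)] if no table has an edge between $Z^1$ and $Z^2$, then $G$ is $(d+1)$-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
We write a formula, encode it with edges for variables and cliques for clauses as usual (see for instance~\cite{Ito11}), and attach the tables.

\medskip\noindent\emph{The formula.}
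Call the input bits of $D$ \emph{free variables}. Add a \emph{head variable} $y_{j,\sigma,c}$ for all $1\leq j\leq m$, $\sigma\in\{1,2\}$ and $c\in\F_q$. Build a circuit with a gate $\omega$ that computes
\begin{equation}\label{eq:out}
 D\ \wedge\ \bigwedge_{j,\sigma,c}\big(\neg b_j\ \vee\ [\alpha_0^\sigma\neq c]\ \vee\ y_{j,\sigma,c}\big).
\end{equation}
For all $j,\sigma,c$ and $1\leq i\leq d$, the circuit also has a separate gate $o_{j,\sigma,i,c}$, which computes $[\alpha_i^\sigma=c]$ as the AND of $\log q$ literals. Using De Morgan's laws and AND gates with one input, we may assume that negations are applied only to free variables, and that every gate is an AND gate or the OR of two distinct gates. The circuit has size $\Oh(|D|+mq\log q)$.

The variables of the formula $\Phi$ are the free variables, the head variables, one variable for each gate, and two more variables $u$ and $u'$. Its clauses are
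\begin{itemize}
\item $(\neg g\vee\lambda)$ for each AND gate $g$ and each input $\lambda$ of $g$;
\item $(\neg g\vee\lambda\vee\lambda')$ for each OR gate $g$ with inputs $\lambda,\lambda'$;
\item $(u\vee\neg u')$ and $(\neg u\vee u'\vee\omega)$.
\end{itemize}
Each clause has two or three literals, on distinct variables, and no head variable is negated. In a satisfying assignment, the variable of a gate can be true only if the gate evaluates to true on the free and head variables. In particular:
\begin{equation}\label{eq:open}
 \text{if $o_{j,\sigma,i,c}$ is true, then $\alpha_i^\sigma=c$.}
\end{equation}

\noindent\emph{The graph.}
Start with disjoint copies of the tables. The vertex set of $G$ will be divided into \emph{parts}, one for each variable and one for each clause.
\begin{itemize}
\item The part of a variable $x$ that is not a head is an edge $x^0x^1$. If $x=o_{j,\sigma,i,c}$, then $x^0$ is the port $a^\sigma_{i,c}$ of $B_j$. All the other vertices of these parts are new.
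\item For a head $x=y_{j,\sigma,c}$, let $x^0$ be the port $a^\sigma_{0,c}$ of $B_j$. The part of $x$ consists of $x^0$ and its neighbors in $B_j$.
\item The part of a clause is a clique with one new vertex for each literal. The vertex of a literal $x$ is joined to $x^0$, and that of a literal $\neg x$ is joined to $x^1$.
\end{itemize}
Let $k$ be the number of parts. An independent set is \emph{proper} if it has exactly one vertex in each part. A proper set defines an assignment, in which $x$ is false exactly when $x^0$ is occupied. This assignment satisfies $\Phi$, because the token of each clause is on a true literal. Let $I$ be a proper set in which all variables are false. Let $J$ be a proper set in which only $u$ and $u'$ are true. Both exist, since both assignments satisfy $\Phi$.

\medskip\noindent\emph{Tokens stay in their parts.}
Suppose that a move from a proper set $K$ takes a token to a vertex $z$ in another part. Let $z'$ be the vertex of $K$ in that part. The vertices $z$ and $z'$ are distinct and nonadjacent. So they are data vertices in the part of a head $y_{j,\sigma,c}$, and $z_0=z'_0=c$. By (T2), they differ in two coordinates $i,i'\geq1$. By~\eqref{eq:open}, $K$ contains at least one of the ports $a^\sigma_{i,z_i}$ and $a^\sigma_{i,z'_i}$ of $B_j$, and the same holds for $i'$. Thus $K$ has two vertices that are each adjacent to $z$ or to $z'$. A single move cannot vacate both, a contradiction. Hence every set that can be reached from $I$ is proper, and each move changes at most one variable.

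\medskip\noindent\emph{Proof of (i).}
In a transformation from $I$ to $J$, the pair $(u,u')$ goes from $(0,0)$ to $(1,1)$. The value $(0,1)$ violates $\Phi$, so at some point $(u,u')=(1,0)$, and then $\omega$ is true. At that point~\eqref{eq:out} holds, so $D$ accepts the values of the free variables. Let $j$ satisfy $b_j=1$. For each $\sigma$, the head $y_{j,\sigma,\alpha_0^\sigma}$ is true, so there is a token on a vertex $z^\sigma\in Z^\sigma$ of $B_j$ with $z^\sigma_0=\alpha^\sigma_0$. The ports adjacent to $z^\sigma$ are empty, so~\eqref{eq:open} shows that $z^\sigma$ has address $\alpha^\sigma$. The vertices $z^1$ and $z^2$ are both occupied, hence nonadjacent. So the input is consistent.

Conversely, take a consistent input accepted by $D$. Ignoring the clause parts for now, make the following moves from $I$, one at a time.
\begin{enumerate}
\item Give the free variables their values in this input.
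\item Make all the variables $o_{j,\sigma,i,\alpha^\sigma_i}$ true.
\item For each $j$ with $b_j=1$, take nonadjacent vertices $z^1,z^2$ of $B_j$ with addresses $\alpha^1,\alpha^2$, and move the token of $y_{j,\sigma,\alpha^\sigma_0}$ to $z^\sigma$ for $\sigma=1,2$.
\item In topological order, make true the variables of all the other gates that evaluate to true. These include $\omega$.
\item Make $u$ true, and then $u'$.
\item Undo the moves of Steps 1 to 4 in reverse order.
\end{enumerate}
The tokens in the variable parts remain independent, since Step~2 empties the ports that would block Step~3. Every assignment met along the way satisfies $\Phi$. Two consecutive assignments differ in one variable, which occurs at most once in each clause. So each clause has a literal that is true in both. Before each of the above moves, we put the token of each clause on such a literal, which makes the move legal in $G$. At the end we move the clause tokens to their positions in $J$.

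\medskip\noindent\emph{Proof of (ii).}
Let $P$ be the part of a clause. Each vertex of $P$ has exactly one neighbor outside $P$. These neighbors have the form $x^0$ or $x^1$ for distinct variables $x$, so they are distinct and pairwise nonadjacent. As $|P|\leq3$, a $4$-cycle that meets $P$ would leave it by two disjoint edges, whose outer ends would be adjacent. So no $4$-cycle meets a clause part. Once the clause parts are removed, every vertex outside the tables has degree one. Hence every $4$-cycle lies in a table. The graph $K_{\ell,t}$ is connected and each of its edges is on a $4$-cycle, so each copy of it lies in a single table.

\medskip\noindent\emph{Proof of (iii).}
Remove first the data vertices, which have degree $d+1$, and then the clause vertices, which have degree at most $3\leq d+1$. The remaining graph has maximum degree one. \qed
\end{proof}

\subsection{The composition}\label{sec:composition}

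Let $\mathcal B$ be a family of tables with a common value of $d$. We say that $\mathcal B$ has a \emph{memory of exponent $\gamma$} if, for every large enough power of two $q$, one can compute in time $q^{\Oh(1)}$ two sets of addresses $\mathcal A^1,\mathcal A^2$, a set $\mathcal C\subseteq\mathcal A^1\times\mathcal A^2$ of $\Omega(q^\gamma)$ \emph{cells}, and a circuit $D_0$ of size $(\log q)^{\Oh(1)}$, such that the following hold.
\begin{enumerate}
\item[(M1)] A pair in $\mathcal A^1\times\mathcal A^2$ is a cell if and only if $D_0$ accepts it for some value of its auxiliary inputs.
\item[(M2)] Given $F\subseteq\mathcal C$, one can build in time $q^{\Oh(1)}$ a table $B_F\in\mathcal B$ in which a cell is clear if and only if it is not in $F$, and in which the addresses of $Z^\sigma$ belong to $\mathcal A^\sigma$.
\end{enumerate}

\begin{lemma}\label{lem:compose}
Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Let $\mathcal B$ have a memory of exponent $\gamma>0$, and let $\mathcal G$ be a class that contains all the graphs built by Lemma~\ref{lem:read} from tables of $\mathcal B$. Then for every $\varepsilon>0$, \tj{} on $\mathcal G$ has no compression of size $\Oh(k^{\gamma-\varepsilon})$.
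\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:bjk} to \textsc{Independent Set}. Instances are equivalent if they have the same number $\nu$ of vertices and the same target size $\kappa$, with $2\leq\kappa\leq\nu$. All other instances are trivial and form one more class. So suppose that we are given $\tau$ graphs on the vertex set $\{1,\dots,\nu\}$ and a target $\kappa$.

Choose $q=\Oh(\tau^{1/\gamma})$ such that there are at least $\tau$ cells. Assign one of the given graphs $\Gamma_e$ to each cell $e$, using every graph at least once. For each pair $j=\{x,y\}$ of vertices, let $B_j$ be the table $B_F$ with $F=\{e\in\mathcal C: xy\in E(\Gamma_e)\}$. Thus a cell $e$ is clear in $B_{\{x,y\}}$ exactly when $x$ and $y$ are nonadjacent in $\Gamma_e$.

The auxiliary inputs of the circuit $D$ are those of $D_0$ and a set $S\subseteq\{1,\dots,\nu\}$. The circuit checks that $D_0$ accepts $(\alpha^1,\alpha^2)$, that $|S|=\kappa$, and that $b_j=1$ for every pair $j\subseteq S$. It has size $(\log q)^{\Oh(1)}+\nu^{\Oh(1)}$. So Lemma~\ref{lem:read} gives an instance with $k=\Oh(\tau^{1/\gamma+o(1)}\nu^{\Oh(1)})$ in polynomial time.

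Suppose that $S$ is an independent set of size $\kappa$ in $\Gamma_e$. Take $(\alpha^1,\alpha^2)=e$, and $b_j=1$ exactly for the pairs $j\subseteq S$. By (M1), this extends to a consistent input accepted by $D$. Conversely, suppose that $D$ accepts a consistent input. Since $\kappa\geq2$, the pair $(\alpha^1,\alpha^2)$ is clear in some table, so it belongs to $\mathcal A^1\times\mathcal A^2$. By (M1) it is a cell $e$, and by consistency $S$ is independent in $\Gamma_e$. \qed
\end{proof}

\subsection{Three families of tables}\label{sec:memories}

We need one memory for each part of Theorem~\ref{thm:lower}. In the first two, we build a single $K_{\ell,t}$-free table $B$. The set $\mathcal A^\sigma$ consists of the addresses of $Z^\sigma$, the cells are the edges of $B$ between $Z^1$ and $Z^2$, and $B_F$ is obtained by deleting the cells outside $F$. Then (M2) holds automatically.

In the first construction, the ports are themselves vertices of the projective norm graph, so adding them creates no $K_{\ell,t}$.

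\begin{lemma}\label{lem:norm}
If $t>(\ell-1)!$, then the $K_{\ell,t}$-free tables with $d=2\ell+1$ have a memory of exponent $2\ell-1$.
\end{lemma}

\begin{proof}
Let $L$ and $H$ be as in Theorem~\ref{thm:ars}. Given distinct $A_0,\dots,A_d\in L$, put $Z=(L\setminus\{A_0,\dots,A_d\})\times\F_q^*$. Give $(X,x)\in Z$ the address whose $i$th coordinate is $\Nm(X+A_i)/x$. This is the unique $c$ such that $(A_i,c)$ is a neighbor of $(X,x)$ in $H$.

We first choose the $A_i$ so that (T2) holds. Fix distinct vertices $(X,x)$ and $(Y,y)$ of $H$, and count the elements $A\in L\setminus\{X,Y\}$ with
\[ \Nm(X+A)/x=\Nm(Y+A)/y . \]
If $X=Y$, there are none. If $X\neq Y$, then $A\mapsto(X+A)/(Y+A)$ is injective and its value must have norm $x/y$. So there are at most $(|L|-1)/(q-1)\leq2|L|/q$ solutions. Pick $A_0,\dots,A_d$ independently and uniformly at random. The probability that at least $d$ of them are solutions is at most $(d+1)(2/q)^d$. There are at most $q^{2\ell}$ pairs of vertices, so this happens for some pair with probability $\Oh(1/q)$. The probability that two of the $A_i$ coincide is also $\Oh(1/q)$. For large $q$ a good choice therefore exists, and exhaustive search finds one in time $q^{\Oh(1)}$.

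Let $Z^1$ and $Z^2$ be copies of $Z$, and join two of their vertices when they are adjacent in $H$. The number of cells is $(|L|-d-1)(|L|-d-2)(q-1)=\Omega(q^{2\ell-1})$.

The ports with $c=0$ are isolated, and we ignore them. The table is bipartite, with $Z^1$ and the ports $a^2_{i,c}$ on one side, and $Z^2$ and the ports $a^1_{i,c}$ on the other. Map each data vertex to itself and each port $a^\sigma_{i,c}$ to $(A_i,c)$. This is a homomorphism to $H$ that is injective on each side. Since $H$ has no loops, it sends a copy of $K_{\ell,t}$ to a copy of $K_{\ell,t}$. So the table is $K_{\ell,t}$-free by Theorem~\ref{thm:ars}.

The circuit $D_0$ takes two elements of $L\times\F_q$ as auxiliary inputs. It checks that they belong to $Z$, have the given addresses, and are adjacent in $H$. This is field arithmetic on $\Oh(\log q)$ bits. An address determines its vertex of $Z$, so (M1) holds. \qed
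\end{proof}

For the other two constructions, put $d=\ell$ and
\[ P=\{\alpha\in\F_q^{\ell+1}:\alpha_0+\dots+\alpha_\ell=0\}. \]
Prescribing $j\leq\ell$ coordinates leaves exactly $q^{\ell-j}$ words of $P$. In particular $|P|=q^\ell$, and two distinct words agree in at most $\ell-1$ coordinates, which gives (T2).

\begin{lemma}\label{lem:random}
The $K_{\ell,\ell}$-free tables with $d=\ell$ have a memory of exponent $2\ell-2+1/\ell$.
\end{lemma}

\begin{proof}
Start with copies $Z^1$ and $Z^2$ of $P$, each word being its own address. Let $\theta\leq1$ be a positive constant, chosen below. Let $p=2^{-r}$, where $r$ is the integer such that
\[ \tfrac12\,\theta q^{-2+1/\ell}<p\leq\theta q^{-2+1/\ell}. \]
For large $q$ we have $r\leq2\log q$ and $p|P|\geq1$. Identify $P\times P$ with $\F_{q^{2\ell}}$ by dropping coordinate $0$ of both words and concatenating the rest. Let $f$ be a uniformly random polynomial of degree at most $\ell^2$ over this field. Join $z\in Z^1$ to $z'\in Z^2$ when the first $r$ bits of $f(z,z')$ are zero. Each such edge is present with probability $p$, and any $\ell^2+1$ of these events are independent.

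The table is bipartite and its ports are pairwise nonadjacent. So, up to exchanging $Z^1$ and $Z^2$, a copy of $K_{\ell,\ell}$ has $\ell$ vertices of $Z^1$ on one side, and $j$ ports and $\ell-j$ vertices of $Z^2$ on the other. These ports belong to distinct coordinates, and $j\leq\ell-1$. There are $\Oh(q^j)$ choices for the ports, then at most $q^{\ell(\ell-j)}$ choices for the vertices of $Z^1$, and at most $q^{\ell(\ell-j)}$ choices for those of $Z^2$. Each choice is a copy with probability $p^{\ell(\ell-j)}\leq\theta q^{-(2\ell-1)(\ell-j)}$. Since
\[ j+2\ell(\ell-j)-(2\ell-1)(\ell-j)=\ell, \]
the expected number of copies is at most $c_\ell\theta|P|$, where $c_\ell$ depends only on $\ell$.

Delete every data vertex that lies in a copy. The resulting table is $K_{\ell,\ell}$-free. Conditionally on a given copy being present, each pair of $Z^1\times Z^2$ other than its at most $\ell^2$ edges is an edge with probability $p$. So the conditional expectation of the number of edges between $Z^1$ and $Z^2$ that touch this copy is at most $\ell^2+2\ell p|P|\leq(\ell^2+2\ell)p|P|$. The expected number of such edges lost in the deletion is therefore at most $c_\ell\theta(\ell^2+2\ell)p|P|^2$. Choose $\theta$ so that this is at most $p|P|^2/2$. Then some $f$ leaves at least $p|P|^2/2=\Omega(q^{2\ell-2+1/\ell})$ cells.

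There are $q^{\Oh(1)}$ polynomials, so exhaustive search finds such an $f$. The circuit $D_0$ evaluates $f$ and tests the first $r$ bits. Two surviving vertices are adjacent exactly when they pass this test, so (M1) holds. \qed
\end{proof}

\begin{lemma}\label{lem:sparse}
The $K_{\ell,\ell}$-free tables with $d=\ell$ and with no edge between $Z^1$ and $Z^2$ have a memory of exponent $\ell$.
\end{lemma}

\begin{proof}
Take $\mathcal A^1=\mathcal A^2=P$ and $\mathcal C=\{(\alpha,\alpha):\alpha\in P\}$, and let $D_0$ test equality. In $B_F$, both $Z^1$ and $Z^2$ are copies of $\{\alpha\in P:(\alpha,\alpha)\notin F\}$. Every edge joins a data vertex to a port, and two data vertices have at most $\ell-1$ common neighbors. So $B_F$ is $K_{\ell,\ell}$-free. \qed
\end{proof}

We can now prove Theorem~\ref{thm:lower}. The three bounds on compressions follow from Lemma~\ref{lem:compose}, applied to Lemmas~\ref{lem:norm}, \ref{lem:random} and~\ref{lem:sparse} respectively. Parts (ii) and (iii) of Lemma~\ref{lem:read} ensure that the graphs belong to the required classes.

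By Theorem~\ref{thm:kst}, a $K_{\ell,t}$-free instance with $\Oh(k^\beta)$ vertices can be written with $\Oh(k^{\beta(2-1/\ell)}\log k)$ bits. If $\beta<\ell$, then $\beta(2-1/\ell)<2\ell-1$, which gives the bound on vertices in (a). If $\beta=\ell-1/2$, then $\beta(2-1/\ell)=2\ell-2+1/(2\ell)$ is less than $2\ell-2+1/\ell$, which gives the bound in (b). Finally, a subgraph with $\Oh(k^\beta)$ vertices of an $(\ell+1)$-degenerate graph can be written with $\Oh(k^\beta\log k)$ bits, which gives the bound in (c). This completes the proof.

\medskip
For $K_{\ell,\ell}$-free graphs with $\ell\geq4$, our results place the best exponent for compressions between $2\ell-2+1/\ell$ and $2\ell-1$, and we do not determine it. If the exponent in Theorem~\ref{thm:kst} could be lowered by some $\eta>0$ for $K_{\ell,\ell}$, then the kernel of Theorem~\ref{thm:upper} would need only $\Oh(k^{2\ell-1-\eta\ell}\log k)$ bits. A negative answer to the next question would thus show that the K\H{o}v\'ari--S\'os--Tur\'an exponent is optimal for $K_{\ell,\ell}$, which is not known for any $\ell\geq4$.

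\begin{question}
For $\ell\geq4$, does \tj{} on $K_{\ell,\ell}$-free graphs have a compression of size $\Oh(k^{2\ell-1-\varepsilon})$ for some $\varepsilon>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} N.~Alon, L.~R\'onyai, and T.~Szab\'o. Norm-graphs: variations and applications. \emph{J. Combin. Theory Ser. B}, 76, 1999.

\bibitem{BBDLM} V.~Bartier, N.~Bousquet, C.~Dallard, K.~Lomer, and A.~E. Mouawad. On girth and the parameterized complexity of token sliding and token jumping. \emph{Algorithmica}, 83, 2021.

\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.}, 28, 2014. Numbering as in arXiv:1206.5941.

\bibitem{BC} N.~Bousquet and D.~W. Cranston. A linear kernel for independent set reconfiguration in planar graphs. In \emph{STACS}, 2026. Full version arXiv:2506.03319, August 2026.

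\bibitem{BMP} N.~Bousquet, A.~Mary, and A.~Parreau. Token jumping in minor-closed classes. In \emph{FCT}, LNCS 10472, pages 136--149, 2017. arXiv:1706.09608.

\bibitem{survey} N.~Bousquet, A.~E. Mouawad, N.~Nishimura, and S.~Siebertz. A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems. arXiv:2204.10526, 2022.

\bibitem{CMP} D.~W. Cranston, M.~M\"uhlenthaler, and B.~Peyrille. A simple quadratic kernel for Token Jumping on surfaces. arXiv:2408.04743, 2024.

\bibitem{CGH} M.~Cygan, F.~Grandoni, and D.~Hermelin. Tight kernel bounds for problems on graphs with small degeneracy. arXiv:1305.4914, 2013.

\bibitem{DK} A.~Dawar and S.~Kreutzer. Domination problems in nowhere-dense classes. In \emph{FSTTCS}, 2009.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61, 2014.

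\bibitem{DM} Z.~Dvo\v{r}\'ak and M.~Mnich. Large independent sets in triangle-free planar graphs. \emph{SIAM J. Discrete Math.}, 31, 2017. Numbering as in arXiv:1311.2749.

\bibitem{Gomes} G.~C.~M. Gomes, C.~Legrand-Duchesne, R.~Mahmoud, A.~E. Mouawad, Y.~Okamoto, V.~F. dos Santos, and T.~C. van der Zanden. Minimum separator reconfiguration. arXiv:2307.07782, 2023.

\bibitem{HD} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.}, 343, 2005.

\bibitem{Ito11} T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.}, 412, 2011.

\bibitem{IKO} T.~Ito, M.~Kami\'nski, and H.~Ono. Fixed-parameter tractability of token jumping on planar graphs. In \emph{ISAAC}, 2014.

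\bibitem{IKOSUY} T.~Ito, M.~Kami\'nski, H.~Ono, A.~Suzuki, R.~Uehara, and K.~Yamanaka. On the parameterized complexity for token jumping on graphs. In \emph{TAMC}, 2014.

\bibitem{KMM} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.}, 439, 2012.

\bibitem{Kim} E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. \emph{ACM Trans. Algorithms}, 12, 2016.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3, 1954.

\bibitem{LMPRS} D.~Lokshtanov, A.~E. Mouawad, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Reconfiguration on sparse graphs. \emph{J. Comput. System Sci.}, 95, 2018.

\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174, 1967.

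\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{PRS} G.~Philip, V.~Raman, and S.~Sikdar. Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond. \emph{ACM Trans. Algorithms}, 9, 2012.

\bibitem{Siebertz} S.~Siebertz. Reconfiguration on nowhere dense graph classes. \emph{Electron. J. Combin.}, 25, 2018.

\bibitem{TV} J.~A. Telle and Y.~Villanger. FPT algorithms for domination in sparse graphs and beyond. \emph{Theoret. Comput. Sci.}, 770, 2019.

\bibitem{Wrochna} M.~Wrochna. Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. System Sci.}, 93, 2018.

\end{thebibliography}

\end{document}
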